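\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eZ}{\mathcal{Z}}
\newcommand{\aA}{\mathfrak{A}}
\newcommand{\bo}{\boldsymbol 0}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bwy}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bxi}{\boldsymbol \xi}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Heights on groups and a Gram matrix]{Heights on groups and\\the trace of a Gram matrix}
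\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vaaler's theorem that a finitely generated group of algebraic numbers has a maximal independent subset whose product of heights is at most the height of the group. The sharp volume estimate behind the theorem is obtained from one integration by parts and the trace of a Gram matrix. We also give a direct proof of Vaaler's bound for multiplicative dependencies.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G = \oQ^{\times}/\Tor\bigl(\oQ^{\times}\bigr)$ be the group of nonzero algebraic numbers modulo roots of unity, and let $h:\G\rightarrow [0,\infty)$ be the absolute logarithmic Weil height. Let $Y$ be the set of places of $\oQ$. For $y$ in $Y$, let $\|\ \|_y$ be the absolute value in $y$ that extends the ordinary absolute value or a standard $p$-adic absolute value on $\Q$. We use the same normalization at places of number fields. Allcock and Vaaler \cite{AV} constructed a Borel measure $\lambda$ on $Y$ such that
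\begin{equation}\label{measure}
\lambda\bigl(\{y\in Y: y|v\}\bigr) = \frac{[k_v:\Q_v]}{[k:\Q]}
\end{equation}
whenever $v$ is a place of a finite Galois extension $k/\Q$.

A finitely generated subgroup $\aA\subseteq\G$ is free abelian. If $\alpha_1,\dots,\alpha_N$ is a basis, then the height of $\aA$, introduced by Vaaler \cite{V}, is
\begin{equation}\label{height}
h(\aA) = 2^{-N}\int_{Y^N}\bigl|\det\bigl(\log\|\alpha_l\|_{y_n}\bigr)_{1\le l,n\le N}\bigr|\dd\lambda^N(\bwy).
\end{equation}
A change of basis multiplies the determinant by $\pm1$, and so leaves $h(\aA)$ unchanged. Our purpose is to give a simple proof of the following result, which is the main theorem of \cite{V}.

\begin{theorem}[Vaaler]\label{thm1}
Every finitely generated subgroup $\aA\subseteq\G$ of rank $N\ge1$ contains multiplicatively independent elements $\beta_1,\dots,\beta_N$ that satisfy
\begin{equation}\label{main}
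h(\beta_1)h(\beta_2)\cdots h(\beta_N)\le h(\aA)
\end{equation}
and generate a subgroup of index at most $N!$ in $\aA$.
\end{theorem}

As in \cite{V}, Minkowski's second theorem reduces this to a lower bound for the volume of a convex body, and the difficulty lies in that bound. Given vectors $\ba_1,\dots,\ba_J$ that span $\R^N$, we define a norm and its unit ball by
\begin{equation}\label{norm}
\delta(\bx) = \sum_{j=1}^J\bigl|\langle\ba_j,\bx\rangle\bigr|,\qquad
B = \{\bx\in\R^N:\delta(\bx)\le1\},
\end{equation}
and we put
\begin{equation}\label{dets}
D = \sum_{j_1=1}^J\cdots\sum_{j_N=1}^J\bigl|\det(\ba_{j_1},\dots,\ba_{j_N})\bigr|.
\end{equation}
The required bound is
\begin{equation}\label{volume}
D\Vol_N(B)\ge 2^N.
\end{equation}
In \cite{V} it is deduced from a formula for the volume of a zonoid, which rests on McMullen's formula \cite{McM}, together with Reisner's theorem \cite{R1}, \cite{R2} that zonoids satisfy Mahler's conjecture. In fact the polar of $B$ is a zonotope of volume $2^ND/N!$, so (\ref{volume}) is equivalent to Reisner's inequality for zonotopes. We prove (\ref{volume}) directly, and use none of these results.

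The closest earlier argument, and the simplest that we know of, is the proof of Reisner's theorem by Gordon, Meyer and Reisner \cite{GMR}. It is an induction on the dimension, driven by the estimate
\begin{equation}\label{gmr}
\int_B\bigl|\langle\bu,\bx\rangle\bigr|\dd\bx
\le\frac{N}{2(N+1)}\,\frac{\Vol_N(B)^2}{\Vol_{N-1}(B\cap\bu^{\perp})}
\end{equation}
for unit vectors $\bu$. The proof of (\ref{gmr}) uses the Brunn--Minkowski inequality, and then the solution of an extremal problem for the first moment of a power of a concave function. We keep their induction over hyperplane sections, and the inequality in Lemma \ref{lem1} below is implicit in their work. Our contribution is the proof of that lemma, in which (\ref{gmr}) and both of its ingredients disappear. Integration by parts shows that a rescaled Gram matrix of the functions $\sgn\langle\ba_j,\bx\rangle$ has the eigenvalue $1$ at least $N$ times. Its trace is therefore at least $N$, and this is exactly the inequality that the induction needs. Beyond calculus and linear algebra, the whole proof of Theorem \ref{thm1} then uses only the product formula, Northcott's theorem, and Minkowski's second theorem.

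Other proofs of Reisner's inequality were given by Campi and Gronchi \cite{CG} and by Saroglou (see the survey \cite{FMZ}) using shadow systems, and by Meckes \cite{Me} using the magnitude of metric spaces. A proof of Mahler's conjecture for all symmetric convex bodies has recently been announced in \cite{O}. When $\aA$ comes from a full group of $S$-units there is an exact formula for the relevant volume, and this case was treated by Akhtari and Vaaler \cite{AkV}.

The second main result of \cite{V} concerns generators that are not independent.

\begin{theorem}[Vaaler]\label{thm2}
Suppose that $\alpha_1,\dots,\alpha_N$ in $\G$ generate a group $\aA$ of rank $M$, where $1\le M<N$. Put $L=N-M$ and
\begin{equation*}
\eZ = \bigl\{\bz\in\Z^N:\alpha_1^{z_1}\cdots\alpha_N^{z_N}=1\bigr\}.
\end{equation*}
Then there are linearly independent vectors $\bz_1,\dots,\bz_L$ in $\eZ$, and multiplicatively independent elements $\beta_1,\dots,\beta_M$ in $\aA$, for which
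\begin{equation}\label{second}
\prod_{l=1}^L|\bz_l|_{\infty}\prod_{m=1}^Mh(\beta_m)\le\Bigl(\sum_{n=1}^Nh(\alpha_n)\Bigr)^M.
\end{equation}
\end{theorem}

Here $|\ |_{\infty}$ is the maximum norm, and below $|\ |_2$ is the Euclidean norm. The original proof of Theorem \ref{thm2} combines Theorem \ref{thm1} with the form of Siegel's lemma due to Bombieri and Vaaler \cite{BV}. We need neither. The standard bound for the volume of a symmetric convex body by a section and a projection is enough, because the volume of $B$ cancels.

In section 2 we prove the trace inequality, and in section 3 we deduce (\ref{volume}). Minkowski's theorem is applied in section 4, where we also recover Vaaler's extension of Theorem \ref{thm1} to lattices in an arbitrary $L^1$-space. Theorem \ref{thm1} is proved in section 5, and Theorem \ref{thm2} in section 6.

\section{A Gram matrix of signs}

In this section $N\ge2$, and $\ba_1,\dots,\ba_J$ are nonzero vectors that span $\R^N$. With $B$ as in (\ref{norm}), we write $B_j = B\cap\ba_j^{\perp}$.

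\begin{lemma}\label{lem1}
We have
\begin{equation}\label{sections}
\Vol_N(B)\sum_{j=1}^J\frac{|\ba_j|_2}{\Vol_{N-1}(B_j)}\ge2.
\end{equation}
\end{lemma}

\begin{proof}
Put
\begin{equation*}
s_j(\bx) = \sgn\langle\ba_j,\bx\rangle,\qquad
g_{ij} = \int_Bs_i(\bx)s_j(\bx)\dd\bx,\qquad
c_j = \frac{2\Vol_{N-1}(B_j)}{N|\ba_j|_2}>0.
\end{equation*}
We claim that
\begin{equation}\label{eigen}
\sum_{j=1}^Jg_{ij}\ba_j = c_i\ba_i\quad\text{for}\quad i=1,\dots,J.
\end{equation}
The function $\varphi=\max\{0,1-\delta\}$ is continuous and piecewise linear. It vanishes outside $B$, and its gradient is $-\sum_js_j\ba_j$ almost everywhere in $B$. So the left side of (\ref{eigen}) is $-\int_{\R^N}s_i\nabla\varphi$. Choose orthonormal coordinates in which $\ba_i$ points along the positive $x_1$-axis, so that $s_i(\bx)=\sgn x_1$. By the fundamental theorem of calculus,
\begin{equation*}
-\int_{\R}(\sgn x_1)\,\frac{\partial\varphi}{\partial x_n}\dd x_n =
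\begin{cases}
2\varphi(0,x_2,\dots,x_N)&\text{if $n=1$,}\\
0&\text{if $n\ge2$.}
\end{cases}
\end{equation*}
Now integrate over the remaining variables. The integral of $\varphi$ over $\ba_i^{\perp}$ is the volume of a cone with base $B_i$ and height $1$, which is $\Vol_{N-1}(B_i)/N$. This gives (\ref{eigen}).

Let $P$ be the $J\times J$ matrix with entries $g_{ij}/\sqrt{c_ic_j}$. It is the Gram matrix of the functions $s_j/\sqrt{c_j}$ in $L^2(B)$, so its eigenvalues are nonnegative. Let $U$ be the $J\times N$ matrix with rows $\sqrt{c_j}\,\ba_j$. Then $U$ has rank $N$, and (\ref{eigen}) says that $PU=U$. Hence at least $N$ eigenvalues of $P$ are equal to $1$. As $g_{jj}=\Vol_N(B)$, we get
\begin{equation*}
N\le\trace P = \Vol_N(B)\sum_{j=1}^J\frac1{c_j},
\end{equation*}
which is (\ref{sections}).
\end{proof}

The identity (\ref{eigen}) is a form of the classical fact that the outer unit normals of a polytope, weighted by the areas of the facets, sum to zero. Here the polytope is one half of $B$. For an earlier use of such identities in bounding volume products, see \cite{FHMRZ}.

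\section{The volume of the unit ball}

\begin{theorem}\label{thm3}
Let $N\ge1$, let $\ba_1,\dots,\ba_J$ span $\R^N$, and define $B$ and $D$ by {\rm(\ref{norm})} and {\rm(\ref{dets})}. Then $D\Vol_N(B)\ge2^N$.
\end{theorem}

\begin{proof}
We use induction on $N$. If $N=1$ then $B=[-1/D,1/D]$, and equality holds. Suppose that $N\ge2$. We discard any vectors $\ba_j$ that are zero, as this changes neither $B$ nor $D$.

For each $j$, project $\ba_1,\dots,\ba_J$ orthogonally onto $\ba_j^{\perp}$, which we identify isometrically with $\R^{N-1}$. The projected vectors span $\ba_j^{\perp}$, and the unit ball that they define is $B_j$. Let $D_j$ be the sum (\ref{dets}) formed from them in dimension $N-1$. The volume of a parallelepiped with an edge $\ba_j$ is $|\ba_j|_2$ times the volume of its projection onto $\ba_j^{\perp}$. Using this, then the inductive hypothesis, and then Lemma \ref{lem1}, we obtain
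\begin{equation*}
D = \sum_{j=1}^J|\ba_j|_2D_j
\ge2^{N-1}\sum_{j=1}^J\frac{|\ba_j|_2}{\Vol_{N-1}(B_j)}
\ge\frac{2^N}{\Vol_N(B)}.\qedhere
\end{equation*}
\end{proof}

\section{Application of successive minima}

We use Minkowski's second theorem \cite[Chapter VIII, Lemma 1 and Theorem V]{C} in the following form. If $\delta$ is any norm on $\R^N$, with unit ball $B$, then $\Z^N$ contains linearly independent vectors $\bb_1,\dots,\bb_N$ such that
\begin{equation}\label{mink}
\delta(\bb_1)\cdots\delta(\bb_N)\Vol_N(B)\le2^N.
\end{equation}
It is well known that such vectors generate a subgroup of index at most $N!$. Indeed, $B$ contains the convex hull of the points $\pm\bb_n/\delta(\bb_n)$, and so
\begin{equation*}
\frac{2^N|\det(\bb_1,\dots,\bb_N)|}{N!\,\delta(\bb_1)\cdots\delta(\bb_N)}\le\Vol_N(B).
\end{equation*}
With (\ref{mink}) this gives $|\det(\bb_1,\dots,\bb_N)|\le N!$. Theorem \ref{thm3} now has the following immediate consequence.

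\begin{corollary}\label{cor1}
Let $\ba_1,\dots,\ba_J$ span $\R^N$, and define $\delta$ and $D$ by {\rm(\ref{norm})} and {\rm(\ref{dets})}. Then there are linearly independent vectors $\bb_1,\dots,\bb_N$ in $\Z^N$ that satisfy $\delta(\bb_1)\cdots\delta(\bb_N)\le D$ and generate a subgroup of index at most $N!$.
\end{corollary}

This is all that Theorem \ref{thm1} requires. The general statement in \cite[section 5]{V}, which we do not use later, follows by taking a limit.

\begin{corollary}\label{cor2}
Let $F_1,\dots,F_N$ be linearly independent elements of a real space $L^1(X,\nu)$. Then the conclusion of Corollary {\rm\ref{cor1}} holds with
\begin{equation}\label{general}
\delta(\bx) = \Bigl\|\sum_{n=1}^Nx_nF_n\Bigr\|_1,\qquad
D = \int_{X^N}\bigl|\det\bigl(F_l(t_n)\bigr)\bigr|\dd\nu^N(\bt).
\end{equation}
\end{corollary}

\begin{proof}
It suffices to prove (\ref{volume}) for the unit ball $B$ of this norm. If the map $(F_1,\dots,F_N)$ is simple, and takes its nonzero values $\bu_j$ on the sets $E_j$, then (\ref{general}) reduces to (\ref{norm}) and (\ref{dets}) with $\ba_j=\nu(E_j)\bu_j$, and Theorem \ref{thm3} applies.

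In general, choose integrable simple functions $F_n^{(r)}$ that tend to $F_n$ in $L^1$, and define $\delta^{(r)}$, $B^{(r)}$ and $D^{(r)}$ accordingly. Since
\begin{equation*}
\bigl|\delta^{(r)}(\bx)-\delta(\bx)\bigr|\le|\bx|_{\infty}\sum_{n=1}^N\bigl\|F_n^{(r)}-F_n\bigr\|_1,
\end{equation*}
the ratio $\delta^{(r)}/\delta$ tends to $1$ uniformly on $\R^N\setminus\{\bo\}$. Thus $\delta^{(r)}$ is a norm for large $r$, and $\Vol_N(B^{(r)})\rightarrow\Vol_N(B)$. The determinant in (\ref{general}) defines a multilinear map from $L^1(X)^N$ to $L^1(X^N)$, and its expansion into $N!$ products shows that this map is bounded. Hence $D^{(r)}\rightarrow D$, and (\ref{volume}) holds in the limit.
\end{proof}

\section{Heights as finite sums}

Let $\alpha_1,\dots,\alpha_N$ be a basis of a subgroup $\aA\subseteq\G$. For $\bxi$ in $\Z^N$ we abbreviate $\alpha_1^{\xi_1}\cdots\alpha_N^{\xi_N}$ to $\alpha^{\bxi}$. We recall Northcott's theorem (see \cite[Theorem 1.6.8]{BG}): a number field has only finitely many elements whose height is below a given bound.

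\begin{lemma}\label{lem2}
There are finitely many vectors spanning $\R^N$ for which the norm {\rm(\ref{norm})} and the sum {\rm(\ref{dets})} satisfy
\begin{equation}\label{dictionary}
\delta(\bxi) = h\bigl(\alpha^{\bxi}\bigr)\quad\text{for all $\bxi$ in $\Z^N$,}\qquad\text{and}\qquad D = h(\aA).
\end{equation}
\end{lemma}

\begin{proof}
Represent $\alpha_1,\dots,\alpha_N$ by elements of a finite Galois extension $k/\Q$, and for each place $v$ of $k$ put
\begin{equation*}
\ba_v = \frac{[k_v:\Q_v]}{2[k:\Q]}\bigl(\log\|\alpha_1\|_v,\dots,\log\|\alpha_N\|_v\bigr).
\end{equation*}
Only finitely many of these vectors are nonzero, and we use those to form $\delta$ and $D$. By the product formula, each $\gamma$ in $k^{\times}$ has height
\begin{equation*}
h(\gamma) = \sum_v\frac{[k_v:\Q_v]}{[k:\Q]}\log^+\|\gamma\|_v
= \sum_v\frac{[k_v:\Q_v]}{2[k:\Q]}\bigl|\log\|\gamma\|_v\bigr|.
\end{equation*}
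This gives the first identity in (\ref{dictionary}). The integrand in (\ref{height}) is constant on the set where $y_1|v_1,\dots,y_N|v_N$. By (\ref{measure}) this set contributes $|\det(\ba_{v_1},\dots,\ba_{v_N})|$ to $h(\aA)$, and the second identity follows.

If the vectors $\ba_v$ did not span $\R^N$, we would have $\delta(\bx)=0$ for some $\bx\ne\bo$. For $r=1,2,\dots$ choose $\bxi_r$ in $\Z^N$ with $|\bxi_r-r\bx|_{\infty}\le1$. The heights $h(\alpha^{\bxi_r})=\delta(\bxi_r-r\bx)$ are bounded. But the vectors $\bxi_r$ are unbounded and the $\alpha_n$ are independent, so the numbers $\alpha^{\bxi_r}$ form an infinite subset of $k$. This contradicts Northcott's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Corollary \ref{cor1} to the vectors in Lemma \ref{lem2}, and put $\beta_n=\alpha^{\bb_n}$. Then (\ref{main}) follows from (\ref{dictionary}). As $\bxi\mapsto\alpha^{\bxi}$ is an isomorphism from $\Z^N$ onto $\aA$, the elements $\beta_n$ are independent and generate a subgroup of index at most $N!$.
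\end{proof}

\section{Application to multiplicative dependencies}

In this section only, we use the Brunn--Minkowski inequality \cite[Theorem 7.1.1]{S}. We need the special case that nonempty compact convex sets $C$ and $C'$ of equal volume in $\R^L$ satisfy $\Vol_L\bigl(\tfrac12C+\tfrac12C'\bigr)\ge\Vol_L(C)$.

\begin{proof}[Proof of Theorem \ref{thm2}]
The homomorphism $\bxi\mapsto\alpha_1^{\xi_1}\cdots\alpha_N^{\xi_N}$ maps $\Z^N$ onto $\aA$ and has kernel $\eZ$. Choose a basis $\bw_1,\dots,\bw_L$ of $\eZ$, and preimages $\bw_{L+1},\dots,\bw_N$ of a basis $\gamma_1,\dots,\gamma_M$ of $\aA$. Together these vectors form a basis of $\Z^N$, so they are the columns of a unimodular matrix $W$. Let $\delta$ be the norm on $\R^M$ that Lemma \ref{lem2} attaches to $\gamma_1,\dots,\gamma_M$, and let $B$ be its unit ball. Put $H=h(\alpha_1)+\cdots+h(\alpha_N)$.

Consider the parallelepiped
\begin{equation*}
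K = W^{-1}[-1,1]^N\subseteq\R^L\times\R^M,
\end{equation*}
which has volume $2^N$, and its sections $K(\bu)=\{\bx\in\R^L:(\bx,\bu)\in K\}$. If $(\bx_n,\bu_n)$ is the $n$th column of $W^{-1}$, then $\alpha_n=\gamma^{\bu_n}$, and so $\delta(\bu_n)=h(\alpha_n)$. Each point of $K$ is a linear combination of these columns with coefficients in $[-1,1]$. By the triangle inequality, $K(\bu)$ is empty unless $\delta(\bu)\le H$. Since $K$ is convex and symmetric, we also have $K(-\bu)=-K(\bu)$ and $\tfrac12K(\bu)+\tfrac12K(-\bu)\subseteq K(\bo)$. Hence no section has larger volume than $K(\bo)$, and integration over $\bu$ gives
\begin{equation}\label{fubini}
2^N\le H^M\Vol_M(B)\Vol_L\bigl(K(\bo)\bigr).
\end{equation}

The set $K(\bo)$ is the unit ball of the norm $\bx\mapsto|x_1\bw_1+\cdots+x_L\bw_L|_{\infty}$ on $\R^L$. We apply (\ref{mink}) to this norm and to $\delta$. This yields linearly independent $\bz_1,\dots,\bz_L$ in $\eZ$, and multiplicatively independent $\beta_1,\dots,\beta_M$ in $\aA$, such that
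\begin{equation*}
\prod_{l=1}^L|\bz_l|_{\infty}\le\frac{2^L}{\Vol_L\bigl(K(\bo)\bigr)}
\qquad\text{and}\qquad
\prod_{m=1}^Mh(\beta_m)\le\frac{2^M}{\Vol_M(B)}.
\end{equation*}
Multiplying these inequalities and using (\ref{fubini}), we obtain (\ref{second}).
\end{proof}

\end{document}
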